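# A sharp threshold for amplitude death in networks of slow and fast systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how small a time scale mismatch can cause amplitude death in an undirected network of $N$ oscillators, $m$ of which are slowed by a factor $\tau$. When the links and coupling strengths are chosen optimally, the threshold is $1-\tau\sim C_*/\log\min(m,N-m)$ as both groups grow. The constant $C_*$ is an integral determined by a single oscillator, and $0.147<C_*<0.151$ for the periodic Rössler system. It follows that unweighted graphs with one common coupling strength can show amplitude death at arbitrarily small mismatch, although fully connected networks cannot. Any such state has a transient amplification that is doubly exponential in $1/(1-\tau)$. For Landau–Stuart systems we obtain the exact threshold and an optimal network for every $N$.

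## 1. Introduction

Diffusive coupling can stabilize a fixed point that is unstable in each of the coupled units. This phenomenon, amplitude death (AD), is among the simplest collective effects of heterogeneity in a network. A basic question is how different the units have to be.

The classical answers concern fixed topologies. Two Landau–Stuart oscillators with unit growth rate need a frequency difference above 2 [1], and there are corresponding thresholds for global coupling [2,3]. Globally coupled systems with unequal time scales were treated by an order parameter expansion [4], and weakly nonlinear networks with weak coupling by averaging [5]. Recent work traces the stabilizing effect of heterogeneity to non-Hermitian Jacobians [6]. AD at vanishing mismatch was reported for directed chains [7], but the coupling matrix analysed there does not vanish on uniform states.

Gupta and Ambika studied slow and fast Rössler systems in pairs [8], on fully connected networks [9], and on random and scale-free networks [10]. A main result of [9], found numerically, is that AD occurs for a range of $m$ when the mismatch and coupling are sufficient. Stability boundaries are computed there for three and four nodes. These studies leave open what mismatch is sufficient when the network is free to vary.

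Here we prove a lower bound on the mismatch for all undirected networks, and construct networks that attain it asymptotically. To our knowledge, neither this law nor the absence of a size-independent threshold has been shown before.

The logarithm has a precedent in matrix theory. Kahan showed that a non-Hermitian perturbation can move the eigenvalues of a Hermitian matrix by order $\log N$ times its norm, and no further [11]. This reflects the growth of triangular truncation [12,13]. Our problem requires in addition that the matrix be a network Laplacian, that the perturbation be a change of time scale, and that all unstable eigenvalues be moved together.

## 2. Slow and fast systems on arbitrary networks

We consider

$$\dot X_j=\tau_jF(X_j)+\tau_j\epsilon_j\,G\sum_{l=1}^N A_{jl}(X_l-X_j),\qquad G=\mathrm{diag}(1,0,\dots,0).\tag{1}$$

Here $\tau_j=\tau=e^{-\delta}$ on a set $S$ of $m$ slow nodes, and $\tau_j=1$ elsewhere. A *network* is any choice of weights $A_{jl}=A_{lj}\ge0$ and strengths $\epsilon_j>0$. The model of [9,10] has $A_{jl}\in\{0,1\}$ and $\epsilon_j=\epsilon$; we return to it in Section 2.3.

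Let $F(X^*)=0$ and $B=F'(X^*)$. Let $L$ be the Laplacian of $A$, and put $D=\mathrm{diag}(\tau_j)$. In the variables $(X_j-X^*)/\sqrt{\epsilon_j}$ the Jacobian is

$$J=(D\otimes I)(I\otimes B-K\otimes G),\qquad K_{jl}=\sqrt{\epsilon_j\epsilon_l}\,L_{jl}.$$

The matrix $K$ is real, symmetric, positive semidefinite and singular. As in [9], AD means that all eigenvalues of $J$ have negative real part.

We assume that there are $0<k_1<k_2$ and $\rho>0$ such that the following hold for $0\le k\le k_2$.

- **(H1)** $B-kG$ has a simple pair of eigenvalues $\sigma(k),\overline{\sigma(k)}$ with $\operatorname{Im}\sigma>0$ and $\operatorname{Re}\sigma>-\rho$. Its other eigenvalues have real part below $-\rho$.
- **(H2)** $\operatorname{Re}\sigma(k)$ is positive for $k<k_1$ and negative for $k>k_1$.
- **(H3)** $\sigma'\neq0$ and $w:=-\operatorname{Im}(\sigma/\sigma')>0$. The function $\Phi(k)=\pi\int_0^k dk'/w(k')$ satisfies $\Phi(k_2)>2\Phi(k_1)$.

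Define

$$C_*=\Phi(k_1)=\pi\int_0^{k_1}\frac{dk}{w(k)}.\tag{2}$$

**Theorem 1.** *Assume (H1)–(H3) and let $0<\eta<C_*$. There is $\delta_0>0$ such that the following hold for $0<\delta<\delta_0$ and all $N,m$, with $m_0=\min(m,N-m)$.*

*(a) If $m_0\le e^{(C_*-\eta)/\delta}$, then for every network $J$ has an eigenvalue with positive real part.*

*(b) If $m_0\ge e^{(C_*+\eta)/\delta}$, then some connected network shows AD.*

*(c) Every network that shows AD has $\sup_{t\ge0}\|e^{tJ}\|\ge\exp\big(e^{(C_*-\eta)/\delta}\big)$.*

*Parts (a) and (c) hold for arbitrary time scales in $[e^{-\delta},1]$, with $m_0$ the number of nodes whose time scale differs from the most common one.*

Thus the infimum of the mismatches that permit AD is $(C_*+o(1))/\log m_0$ as $m_0\to\infty$.

**The Rössler system.** Take $F=(-y-z,\ x+ay,\ b+z(x-c))$ with $a=b=0.1$ and $c=4$, as in [9]. At the inner fixed point, $\gamma:=c-x^*=3.99749\ldots$ and $z^*=0.025015\ldots$. The characteristic polynomial of $B-kG$ is

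$$(s+k)(s-a)(s+\gamma)+(s+\gamma)+z^*(s-a).$$

It has the root $-\gamma+u$ when

$$k=\gamma-u+\frac1{\gamma+a-u}-\frac{z^*}{u}.$$

On $0.0058\le u\le0.0063$ the right side increases from a negative value to a value above $1/4$. This defines an increasing function $u(k)$ on $[0,1/4]$. The sum of the roots and the value of the polynomial at $s=a$ give

$$\sigma=\frac{a-k-u}{2}+i\omega,\qquad \omega^2=1+\frac{u}{a+\gamma-u}-\frac{(a+k+u)^2}{4}.$$

Implicit differentiation gives

$$w=2\omega\operatorname{Re}\Big[\Big(1+\frac a{\sigma-a}\Big)\Big(1-\frac u{\sigma+\gamma}\Big)\Big].$$

Hence $0.0937<k_1<0.0942$. On $[0,1/4]$ we have $0.98<\omega<1$ and $-0.018<\operatorname{Re}\frac a{\sigma-a}<-0.005$. The second factor changes the bracket by less than $0.002$. Therefore $1.92<w<2$.

On $[0,k_1]$ the bounds improve to $\omega>0.995$ and $\operatorname{Re}\frac a{\sigma-a}\ge-0.01$, so $w>1.96$. It follows that

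$$0.147<C_*<0.151,\qquad \Phi(1/4)>\pi/8>2C_*.$$

All three hypotheses hold with $k_2=1/4$ and $\rho=1$.

**Reduction to the coupled variable.** Below, constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $B$ and $\eta$. Matrix norms are operator norms, and $\operatorname{Re}T=(T+T^*)/2$, $\operatorname{Im}T=(T-T^*)/2i$.

Write $\det(s-B+kG)=p(s)+kq(s)$, and set

$$Y=p/q,\qquad R(s)=\operatorname{adj}(s-B)e_1/q(s).$$

Then $(s-B)R=Ye_1$, and the first component of $R$ is 1. For $X_j=R(s/\tau_j)v_j$ we obtain

$$\big((s-J)X\big)_j=\tau_j\big[(Kv)_j+Y(s/\tau_j)v_j\big]e_1.\tag{3}$$

Since $\sigma$ is simple and $\sigma'\ne0$, we have $q(\sigma)\ne0$ and $Y(\sigma(k))=-k$. The functions $\sigma$, $w$ and $\Phi$ extend analytically to a complex neighbourhood $U$ of $[0,k_2]$. Taking $U$ small, we have uniformly on it

$$\beta_t(k):=k+Y\big(e^t\sigma(k)\big)=-t\,\frac{\sigma(k)}{\sigma'(k)}+O(t^2).\tag{4}$$

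In particular, $\operatorname{Im}\beta_t(k)=t\,w(k)+O(t^2)$ for real $k$.

### 2.1 Persistence of the instability when one group is small

Let $\tau_0$ be the most common time scale and put $t_j=\log(\tau_0/\tau_j)$. These numbers lie in an interval $|t-t_c|\le\delta/2$ that contains 0. At $s=\tau_0\sigma(k)$, the matrix in the bracket of (3) is

$$M(k)=K-k+E(k),\qquad E(k)=\mathrm{diag}\big(\beta_{t_j}(k)\big).$$

Here $\|E\|\lesssim\delta$ and $\operatorname{rank}E\le m_0$.

Fix $0<k'<k_1$ with $\Phi(k')>C_*-\eta/2$. Choose a closed rectangle $Q$ containing $[0,k']$ in its interior, and an open rectangle $Q'$ with $Q\subset Q'\subset U$. Take them thin enough that $\operatorname{Re}\sigma\gtrsim1$ and $\Phi$ is injective on $Q'$.

**Lemma 1.** *If $\delta$ is small and $M$ is invertible throughout $Q'$, then $\Lambda=\max_Q\log\|M^{-1}\|$ satisfies*

$$e^{(C_*-\eta/2)/\delta}<\Lambda\lesssim m_0.$$

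*Proof of the upper bound.* We have $m_0\ge1$, since otherwise $M(0)=K$ is singular. For nonreal $k$ put $Z=E(K-k)^{-1}$ and $\Delta=\det(I+Z)$, so that $M=(I+Z)(K-k)$. At most $m_0$ singular values of $I+Z$ exceed 1. Hence

$$|\Delta|\le(1+\|Z\|)^{m_0},\qquad \|(I+Z)^{-1}\|\le(1+\|Z\|)^{m_0}/|\Delta|.$$

For $0<y<1$, the function $m_0\log(1+2/y)-\log|\Delta|$ is therefore nonnegative and harmonic on $Q'\cap\{\operatorname{Im}k>y/2\}$. At a fixed base point of $Q'$ above $Q$ we have $\|Z\|\le1/2$ for small $\delta$, so $|\Delta|\ge2^{-m_0}$ there.

Apply Harnack's inequality along a chain of $O(\log(2/y))$ discs from the base point to a point at height $y$, and argue likewise below the real axis. On a rectangle slightly larger than $Q$ this gives, for a fixed $\alpha$,

$$m_0^{-1}\log\|M(k)^{-1}\|\lesssim|\operatorname{Im}k|^{-\alpha}.$$

The left side is subharmonic. By Domar's theorem [14], subharmonic functions on a rectangle with a common majorant $C|\operatorname{Im}k|^{-\alpha}$ are uniformly bounded above on compact subsets. Thus $\Lambda\lesssim m_0$.

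*Proof of the lower bound.* Choose $\kappa>0$ so small that $\Phi(Q)$ contains the disc of radius $2\kappa$ about 0, and

$$\frac{\Phi(k')-\kappa}{1+3\kappa}>C_*-\eta/2.$$

Consider the thin strip

$$|\operatorname{Im}\Phi(k)-\pi t_c|<\tfrac\pi2(1+2\kappa)\delta.\tag{5}$$

At points of $Q$ outside this strip, $\|M^{-1}\|\lesssim1/\delta$. This is immediate if $|\operatorname{Im}k|\ge\|E\|+\delta$. Otherwise $\operatorname{Im}k=O(\delta)$, and (4) gives

$$\operatorname{Im}M=w(\operatorname{Re}k)\,\mathrm{diag}\big(t_j-\operatorname{Im}\Phi(k)/\pi\big)+O(\delta^2).$$

This matrix is definite, with eigenvalues of modulus $\gtrsim\delta$, which gives the bound.

Now take the part of the strip with $-\kappa\le\operatorname{Re}\Phi\le\Phi(k')$. At its left end $\|M^{-1}\|\lesssim1$, because $K\ge0$. At its right end $\log\|M^{-1}\|\le\Lambda$. The harmonic function

$$\chi(k)=\operatorname{Re}\exp\frac{\Phi(k)-\Phi(k')-i\pi t_c}{(1+3\kappa)\delta}$$

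is positive on this region and is $\gtrsim1$ at its right end. The maximum principle gives

$$\log\|M^{-1}\|\le\log(C/\delta)+C\max(\Lambda,0)\,\chi.$$

Suppose that $\Lambda\le e^{(C_*-\eta/2)/\delta}$. Then the last term is bounded where $\operatorname{Re}\Phi\le\kappa$. Hence $\|M^{-1}\|\lesssim1/\delta$ on the whole closed curve $|\Phi(k)|=\kappa$.

Let $\psi$ be a real unit null vector of $K$. Since $M$ is symmetric and $k\psi=(E-M)\psi$,

$$1+k\,\psi^TM^{-1}\psi=\frac{\psi^TEM^{-1}E\psi-\psi^TE\psi}{k}.$$

The right side is $O(\delta)$ on the curve. The left side is analytic inside the curve and equals 1 at $k=0$. For small $\delta$ this contradicts the maximum modulus principle. ∎

*Proof of Theorem 1(a) and (c).* If $J$ has no eigenvalue with positive real part, then $M$ is invertible on $Q'$ by (3). Lemma 1 then gives $m_0>e^{(C_*-\eta)/\delta}$ for small $\delta$, which proves (a). Under AD, (3) and the Laplace transform give

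$$\|M^{-1}\|\le\|(s-J)^{-1}\|\le\frac{\sup_{t\ge0}\|e^{tJ}\|}{\operatorname{Re}s}.$$

Part (c) follows from the lower bound on $\Lambda$. ∎

### 2.2 Suppression of dynamics when both groups are large

We construct a bipartite network in which all oscillatory eigenvalues merge into one stable conjugate pair.

**A solvable family.** Take real numbers $\xi_1>\dots>\xi_N$ and positive numbers $\mu_j$, and let $S=\{1,\dots,m\}$. Link only nodes of opposite type, with weights of Cauchy form:

$$A_{jl}=\frac{\mu_j\mu_l}{|\xi_j-\xi_l|},\qquad \epsilon_j=\frac1{\mu_j}.\tag{6}$$

For a complex variable $z$ define

$$H(z)=\sum_{j=1}^N\frac{\mu_j}{\xi_j-z},\qquad f(z)=\sum_{j\in S}\frac{\mu_j}{\xi_j-z},\qquad v_j(z)=\frac{\sqrt{\mu_j}}{\xi_j-z}.$$

Let $P$ project onto the slow nodes. The identity $\frac1{\xi_j-z}-\frac1{\xi_l-z}=\frac{\xi_l-\xi_j}{(\xi_j-z)(\xi_l-z)}$ gives

$$Kv(z)=\big(f(z)-H(z)P\big)v(z).\tag{7}$$

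Put $\zeta=(z-i)/(z+i)$ and $\nu_j=\mu_j/(1+\xi_j^2)$, and write $\xi_j=\cot(\theta_j/2)$ with $0<\theta_1<\dots<\theta_N<2\pi$. Then

$$\frac{\mu_j}{\xi_j-z}=\nu_j\Big(\xi_j+i+2i\sum_{r\ge1}e^{ir\theta_j}\zeta^r\Big),\qquad \frac{v_j}{1-\zeta}=\sum_{r\ge0}V_{jr}\zeta^r,\qquad V_{jr}=\frac{\sqrt{\mu_j}\,e^{ir\theta_j}}{\xi_j-i}.\tag{8}$$

Let $V$ be the square matrix formed by the columns $0\le r<N$. It is a scaled Vandermonde matrix, hence invertible.

For $g=\sum g_r\zeta^r$, let $T_g$ be the upper triangular Toeplitz matrix with first row $(g_0,\dots,g_{N-1})$. Multiplying such matrices amounts to multiplying series modulo $\zeta^N$. Comparing coefficients in (7) and (8) gives

$$KV=VT_f-PVT_H,\qquad \operatorname{Im}T_H=V^*V,\qquad \operatorname{Im}T_f=V^*PV,\qquad (\sqrt\mu)^TV=\mathbf 1^TT_H.\tag{9}$$

**Lemma 2.** *Every upper triangular Toeplitz matrix $T$ with $\operatorname{Im}T>0$ equals $T_H$ for a choice of $(\xi_j,\mu_j)_{j=1}^N$ that depends continuously on $T$.*

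*Proof.* This is classical Schur interpolation [15]. The matrix $(T-i)(T+i)^{-1}$ is a strict contraction. Its first row therefore has Schur parameters $\gamma_0,\dots,\gamma_{N-1}$ in the open unit disc, depending continuously on $T$. For any unimodular constant $\Theta_N$, the recursion

$$\Theta_r=\frac{\gamma_r+\zeta\Theta_{r+1}}{1+\bar\gamma_r\zeta\Theta_{r+1}}$$

gives a Blaschke product $\Theta_0$ of degree $N$ whose first $N$ coefficients are that row.

At $\zeta=1$ each step is a Möbius bijection of the unit circle, so exactly one $\Theta_N$ gives $\Theta_0(1)=-1$. Then $H=i(1+\Theta_0)/(1-\Theta_0)$ is a real rational function of $z$ of degree $N$. It maps the upper half-plane to itself and vanishes at infinity, so it has the required form. Its poles are simple and finite, so they and their residues vary continuously. ∎

**The design equation.** Let $N=2n$ and $m=n$. We shall solve

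$$T_H=\beta_t(T_f)\tag{10}$$

by continuation from $t=0$ to $t=\delta$.

Let $\mathcal D$ be the set of upper triangular Toeplitz matrices whose numerical range lies in the rectangle $-h<\operatorname{Re}k<k_2$, $|\operatorname{Im}k|<h$. It is a bounded open subset of the space of such matrices, and it contains 0.

Each $T\in\overline{\mathcal D}$ is within $2h$ of a Hermitian matrix $T_0$ with spectrum in $[0,k_2]$. Cauchy's formula on a fixed contour in $U$, together with (4), gives

$$\operatorname{Im}\beta_t(T)=t\,w(T_0)+O(th+t^2).$$

Fix $h$ small. For small $t>0$ we then have $\operatorname{Im}\beta_t(T)\gtrsim t$ and $\|\beta_t(T)\|\lesssim t$, uniformly in $N$ and $T$. Lemma 2 provides $H$ with $T_H=\beta_t(T)$. We define $\Psi_t(T)=T_f$, where $f$ is the slow part of this $H$. Fixed points of $\Psi_t$ solve (10).

The data produced in this way satisfy

$$\nu_j\asymp t/N,\qquad \sum_j\mu_j\lesssim tN,\qquad |e^{i\theta_j}-e^{i\theta_l}|\gtrsim1/N\quad(j\ne l).\tag{11}$$

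Indeed, (9) shows that all singular values of $V$ are $\asymp\sqrt t$. The first estimate follows because $(VV^*)_{jj}=N\nu_j$. The second follows from the last identity in (9). For the third, divide rows $j$ and $l$ of $V$ by their first entries and subtract:

$$N\lesssim t\Big(\frac1{\nu_j}+\frac1{\nu_l}\Big)\lesssim\sum_{r<N}|e^{ir\theta_j}-e^{ir\theta_l}|^2\le N^3|e^{i\theta_j}-e^{i\theta_l}|^2.$$

Using (H3), fix $k_3<k_2$ with $\Gamma:=\Phi(k_3)/2>C_*$.

**Lemma 3.** *Let $0<t\le\Gamma/\log N$, and let $T_f\in\overline{\mathcal D}$ be a fixed point of $\Psi_t$. Then, uniformly as $N\to\infty$,*

$$\Phi(\operatorname{Re}f(i))=t\log N+o(1),\qquad \operatorname{Im}f(i)=O(t),\qquad \|K\|\le k_3+o(1).$$

*Moreover $T_f\in\mathcal D$ for large $N$.*

*Proof.* **Step 1: a scalar equation.** By (8),

$$\operatorname{Im}H=\sum_j\nu_j\frac{1-|\zeta|^2}{|1-e^{i\theta_j}\zeta|^2}.$$

Also $|f'|$ and $|H'|$ are at most $\operatorname{Im}H/\operatorname{Im}z$. So when $1-|\zeta|\gtrsim1/N$, (11) gives

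$$0\le\operatorname{Im}f\le\operatorname{Im}H\lesssim t,\qquad |f'(z)|+|H'(z)|\lesssim t/\operatorname{Im}z.\tag{12}$$

Suppose now that $1-|\zeta|\ge(\log N)^2/N$, and let $\mathbf e=(1,\zeta,\dots,\zeta^{N-1})^T$. For $g=f$ or $H$, the coefficients $g_r$ with $r\ge1$ are $O(t)$. Hence

$$\|(T_g-g(z))\mathbf e\|\lesssim\frac{t\sqrt N\,|\zeta|^N}{1-|\zeta|}\lesssim t/N.$$

In particular, $f(z)$ is within $O(t/N)$ of the numerical range of $T_f$. Applying (10) to $\mathbf e$ and using Cauchy's formula gives

$$H(z)=\beta_t(f(z))+O(t/N).\tag{13}$$

**Step 2: a differential equation for $f$.** Let $\xi_*=(\xi_n+\xi_{n+1})/2$. The separation in (11) gives $|\xi_*|\lesssim1$ and $|\xi_j-\xi_*|\gtrsim1/N$ for all $j$. On the line $z=\xi_*+iy$ we have $1-|\zeta|\asymp\min(y,1/y)$.

Put $\ell=(\log N)^3$, take $\ell/N\le y\le N/\ell$, and write $w_y=w(\operatorname{Re}f(\xi_*+iy))$. For each fixed $z'$ in the upper half-plane, (4), (12) and (13) give

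$$\frac{\operatorname{Im}H(\xi_*+yz')}{t\,w_y}\longrightarrow1.$$

The left side is the Poisson integral

$$\int\frac{(1+x^2)\operatorname{Im}z'}{|x-z'|^2}\,d\varrho(x),$$

where $\varrho$ has mass $\mu_j/[t\,w_y\,y(1+x_j^2)]$ at $x_j=(\xi_j-\xi_*)/y$. Taking $z'=i$ shows that the total mass tends to 1. A finite measure on $\mathbb R\cup\{\infty\}$ is determined by its Poisson integral, so $\varrho$ converges weakly to $dx/[\pi(1+x^2)]$.

The limit has no atom at 0 or $\infty$, and the slow nodes are exactly those with $x_j>0$. Hence

$$\frac{y\,f'(\xi_*+iy)}{t\,w_y}=\int_{x>0}\frac{1+x^2}{(x-i)^2}\,d\varrho\longrightarrow\frac1\pi\int_0^\infty\frac{dx}{(x-i)^2}=\frac i\pi.$$

This holds along every sequence of admissible $t$, $y$ and fixed points, so the convergence is uniform. Since $\Phi'=\pi/w$,

$$y\frac d{dy}\Phi\big(\operatorname{Re}f(\xi_*+iy)\big)=-t\,(1+o(1)).\tag{14}$$

**Step 3: integration.** By (11), $|f(\xi_*+iN)|\lesssim t$. By (12), $f$ and $H$ change by $O(t\log\ell)=o(1)$ on each of the ranges $N/\ell\le y\le N$ and $1/N\le y\le\ell/N$. Between $y=1/N$ and $y=0$ they change by at most

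$$\frac1N\sum_j\frac{\mu_j}{|\xi_j-\xi_*|\,|\xi_j-\xi_*-i/N|}\lesssim\operatorname{Im}H(\xi_*+i/N)\lesssim t.$$

Also $f(i)=f(\xi_*+i)+O(t)$. Integrating (14), and using (13) at $y=\ell/N$, we find

$$\Phi(\operatorname{Re}f(i))=t\log N+o(1),\qquad \Phi(f(\xi_*))=2t\log N+o(1),\qquad H(\xi_*)=o(1).$$

In particular $f(\xi_*)\le k_3+o(1)$. The bound on $\operatorname{Im}f(i)$ is contained in (12).

**Step 4: the spectrum of $K$.** For a fast node, $K_{jj}=f(\xi_j)\le f(\xi_*)$. For a slow node, $K_{jj}=(f-H)(\xi_j)\le(f-H)(\xi_*)$. Thus all diagonal entries are at most $k_3+o(1)$.

For $j\le n<l$, (11) gives

$$|K_{jl}|=\frac{\sqrt{\nu_j\nu_l}}{\sin\frac{\theta_l-\theta_j}2}\lesssim t\Big(\frac1{l-j}+\frac1{N-l+j}\Big).$$

After reordering indices, each term in the bracket is a Hilbert matrix, which has norm at most $\pi$. So the off-diagonal part of $K$ has norm $O(t)$, and $\|K\|\le k_3+o(1)$.

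Finally, (9) gives $\operatorname{Im}T_f=O(t)$ and $V(\operatorname{Re}T_f)V^{-1}=K+O(t)$, because $V$ has bounded condition number. Since $K$ is Hermitian, the eigenvalues of $\operatorname{Re}T_f$ lie within $O(t)$ of $[0,\|K\|]$. Hence $T_f\in\mathcal D$ for large $N$. ∎

*Proof of Theorem 1(b).* Decrease $\eta$ if necessary so that $C_*+\eta<\Gamma$. First take $n=\lfloor e^{(C_*+\eta)/\delta}\rfloor$ slow nodes and $n$ fast nodes. Then $\delta\log N\to C_*+\eta$ as $\delta\to0$.

The map $\Psi_t(T)$ is jointly continuous. For fixed $N$, (11) shows that it extends continuously to $\Psi_0=0$. By Lemma 3 it has no fixed point on $\partial\mathcal D$ for $0\le t\le\delta$. The Brouwer degree of $T-\Psi_t(T)$ on $\mathcal D$ is therefore always 1, and (10) has a solution at $t=\delta$.

Take the corresponding network (6). Near $\zeta=0$ put $s=\sigma(f)$. By (7) and (10),

$$\big[K+\mathrm{diag}\,Y(s/\tau_j)\big]v=\big(\beta_\delta(f)-H\big)Pv=O(\zeta^N).$$

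Let the columns of $W$ be the first $N$ Taylor coefficients of the vector with components $R(s/\tau_j)v_j/(1-\zeta)$. Equation (3) gives $JW=WT_s$. The rows of $W$ belonging to the coupled variable form $V$, so $W$ has rank $N$. Hence $s_*=\sigma(f(i))$ is an eigenvalue of $J$ of algebraic multiplicity at least $N$, and so is $\bar s_*$.

By Lemma 3, $f(i)\to\Phi^{-1}(C_*+\eta)\in(k_1,k_2)$. For small $\delta$ we thus have $-\rho<\operatorname{Re}s_*<0$ and $s_*\ne\bar s_*$.

To locate the other eigenvalues, note that $J_0=I\otimes B-K\otimes G$ is orthogonally equivalent to a direct sum of matrices $B-kG$ with $k\in[0,k_2]$. By (H1) it has exactly $2N$ eigenvalues with real part above $-\rho$, and its resolvent is uniformly bounded on $\operatorname{Re}s=-\rho$. Since $\|J-J_0\|\lesssim\delta$, the same count holds for $J$. These $2N$ eigenvalues are $s_*$ and $\bar s_*$, so the network shows AD.

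It remains to enlarge either group. Replace a node $j$ by $r$ copies, each with strength $r\epsilon_j$ and external weights $A_{jl}/r$. Join the copies pairwise with weight $(k_2-K_{jj})/(r^2\epsilon_j)>0$. Perturbations that agree on the copies obey the old Jacobian. Perturbations supported on the copies and summing to zero obey $\tau_j(B-k_2G)$, which is stable. Doing this for one slow and one fast node gives every pair $m,N-m\ge n$. ∎

### 2.3 Fully connected and unweighted networks

We now take $A_{jl}\in\{0,1\}$ and $\epsilon_j=\epsilon$, as in [9,10].

A *block model* has finitely many blocks, each entirely slow or entirely fast. Block $j$ has $\lceil\mathcal N\mu_j\rceil$ nodes. Nodes in blocks $j$ and $l$ are linked independently with probability $p_{jl}$, and $\epsilon=\epsilon_0/\mathcal N$. We let $\mathcal N\to\infty$ with the other data fixed. Models with two blocks were simulated in [10].

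**Corollary.** *Under the assumptions of Theorem 1, the following hold for $0<\delta<\delta_0$.*

*(i) A fully connected network does not show AD for any $N$, $m$ or $\epsilon$.*

*(ii) Some block model with $\lfloor e^{(C_*+\eta)/\delta}\rfloor$ blocks of each type shows AD with probability tending to 1. In particular, unweighted graphs show AD at arbitrarily small mismatch.*

*(iii) A block model with at most $e^{(C_*-\eta)/\delta}$ blocks of one type shows AD with probability tending to 0.*

*Proof.* For (i), perturbations that are constant on each group obey the Jacobian of a network (1) with at most two nodes. This is unstable by Theorem 1(a).

In a block model, $\mathbb E\operatorname{tr}(A-\mathbb EA)^4=O(\mathcal N^3)$. By Hoeffding's inequality, all degrees are within $o(\mathcal N)$ of their means with probability tending to 1. Hence $\epsilon\|L-\mathbb EL\|\to0$ in probability.

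Split perturbations into those that are constant on blocks and those that sum to zero on each block. Up to an error whose norm tends to 0 in probability, $J$ is then an orthogonal direct sum of

- the Jacobian of the quotient network with $\epsilon_j=1/\mu_j$ and $A_{jl}=\epsilon_0\mu_j\mu_lp_{jl}$;
- copies of $\tau_j(B-d_jG)$, where $d_j=\epsilon_0\sum_l\mu_lp_{jl}$.

Only finitely many different summands occur, so the resolvent of the sum has bounds independent of $\mathcal N$. Stability of all summands therefore passes to $J$ with probability tending to 1. So does the presence of an eigenvalue with positive real part. Theorem 1(a) now gives (iii).

For (ii), take the network (6) constructed above. Set $p_{jl}=1/(\epsilon_0|\xi_j-\xi_l|)$ for blocks of opposite type, and $p_{jl}=0$ for distinct blocks of the same type. Set $p_{jj}=(k_2-K_{jj})/(\epsilon_0\mu_j)$. These are probabilities when $\epsilon_0$ is large. The quotient is the stable network (6), and every $d_j$ equals $k_2$. ∎

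## 3. Exact thresholds for minimal and larger networks

For Landau–Stuart systems coupled in both variables, the problem can be solved exactly at every size. Consider

$$\dot Z_j=\tau_j\Big[(\lambda-|Z_j|^2)Z_j+\epsilon_j\sum_lA_{jl}(Z_l-Z_j)\Big],\qquad \vartheta=\arg\lambda\in(0,\pi/2).$$

For $N\ge2$ put

$$\xi_j=\cot\frac{\vartheta+(j-1)\pi}{N}\quad(1\le j\le N),\qquad \Sigma_+=\sum_{\xi_j>0}\xi_j,\qquad \Sigma_-=\sum_{\xi_j<0}|\xi_j|.$$

**Theorem 2.** *Let $0<\tau<1$. Over all networks of $N$ nodes and all time scales in $[\tau,1]$, the minimum of the largest real part of an eigenvalue of the Jacobian at the origin is*

$$\frac{\operatorname{Im}\lambda}{N}\,(\tau\Sigma_+-\Sigma_-).\tag{15}$$

*Hence AD is possible if and only if $\tau<\tau_N^*:=\Sigma_-/\Sigma_+$. The minimum is attained by a bipartite network with two time scales and $\lceil N/2\rceil$ slow nodes.*

*Proof.* Absorb $\tau_j$ into the free parameter $\epsilon_j$. After a diagonal similarity, the complex Jacobian is $J=\lambda D-K$, with $K$ as in Section 2.

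Put $\theta_j=2(\vartheta+(j-1)\pi)/N$ and $c_r=N^{-1}\sum_j\xi_je^{ir\theta_j}$. We have $\xi_j(e^{i\theta_j}-1)=i(e^{i\theta_j}+1)$, and $\sum_je^{ir\theta_j}=0$ for $0<r<N$. Therefore

$$c_1=\dots=c_{N-1}=c_0+i,\qquad e^{2i\vartheta}c_0=c_N=c_{N-1}+ie^{2i\vartheta}.$$

It follows that

$$c_r=\cot\vartheta+i\operatorname{sgn}r\qquad(|r|<N).\tag{16}$$

*Lower bound.* We adapt the circulant method for triangular truncation [13]. Work in an orthonormal basis in which $J$ is upper triangular, with diagonal entries $s_l$. Let $\psi$ be a unit null vector of $K$, and define the Hermitian matrix

$$\Omega_{ll'}=i\operatorname{sgn}(l-l')\,\psi_l\bar\psi_{l'}.$$

Then $\psi\psi^*+i\Omega$ is upper triangular with diagonal $|\psi_l|^2$. By (16), the unit vectors $\phi_j$ with components $\psi_le^{-il\theta_j}$ satisfy

$$\frac1N\sum_j\xi_j\phi_j\phi_j^*=\cot\vartheta\,\psi\psi^*-\Omega.$$

Consequently

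$$\sum_l|\psi_l|^2\operatorname{Re}s_l=\operatorname{Re}\operatorname{tr}\big[(\psi\psi^*+i\Omega)J\big]=\frac{\operatorname{Im}\lambda}N\sum_j\xi_j\,\phi_j^*D\phi_j.$$

Since $\tau\le\phi_j^*D\phi_j\le1$, this weighted mean of the $\operatorname{Re}s_l$ is at least (15).

*Attainment.* Use the network (6) with these $\xi_j$ and

$$\mu_j=\frac{(1-\tau)\operatorname{Im}\lambda}{N}\,(1+\xi_j^2).$$

Make slow the $\lceil N/2\rceil$ nodes with $\xi_j>0$. Equations (8) and (16) give $T_H=(1-\tau)\lambda I$. Since $D=I-(1-\tau)P$, (9) gives $JV=V(\lambda-T_f)$. The only eigenvalue of $J$ is thus $\lambda-f(i)$. Using $\Sigma_+-\Sigma_-=N\cot\vartheta$, its real part equals (15). ∎

For a pair, $\tau_2^*=\tan^2(\vartheta/2)$. As $\vartheta\to\pi/2$, the ratio $(1-\tau_N^*)/\cot\vartheta$ tends to $2$, $\sqrt3$ and $\sqrt2$ for $N=2,3,4$ respectively. The first value is the threshold of [1], so optimal motifs of three and four nodes already improve on every pair.

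For large $N$ we have $\Sigma_+=(N/\pi)\log N+O(N)$, and hence

$$1-\tau_N^*\sim\frac{\pi\cot\vartheta}{\log N}.$$

This is the constant (2) for $\sigma(k)=\lambda-k$, obtained here without the estimates of Section 2.

## 4. Conclusion

The least time scale mismatch that permits amplitude death is asymptotic to $C_*/\log\min(m,N-m)$. The size-independent mismatch that fully connected networks require is thus a consequence of their topology, and other unweighted graphs remove it.

The optimal networks have highly degenerate spectra, a feature also found in optimal synchronization [16]. Their stability is local, and Theorem 1(c) shows that every network dying at small mismatch strongly amplifies some perturbations before they decay. We therefore expect such states to be hard to find by simulation.

The law is sharp in the number of nodes for weighted networks with node-dependent strengths, and in the number of blocks for unweighted block models. For unweighted graphs, Theorem 1(a) bounds the number of nodes from below, and we have not determined whether that bound is attained.

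## References

1. D. G. Aronson, G. B. Ermentrout and N. Kopell, *Physica D* **41**, 403 (1990).
2. G. B. Ermentrout, *Physica D* **41**, 219 (1990).
3. R. E. Mirollo and S. H. Strogatz, *J. Stat. Phys.* **60**, 245 (1990).
4. S. De Monte, F. d'Ovidio and E. Mosekilde, *Phys. Rev. Lett.* **90**, 054102 (2003).
5. F. M. Atay, *Physica D* **183**, 1 (2003).
6. A. N. Montanari, P. Zanin and A. E. Motter, Disorder-promoted stability, arXiv:2609.25226.
7. W. Liu, J. Xiao, L. Li, Y. Wu and M. Lu, Effects of gradient coupling on amplitude death in nonidentical oscillators, arXiv:1101.1127.
8. K. Gupta and G. Ambika, Suppression of dynamics and frequency synchronization in coupled slow and fast dynamical systems, arXiv:1406.6539.
9. K. Gupta and G. Ambika, Dynamics of slow and fast systems on complex networks, arXiv:1705.02072.
10. K. Gupta and G. Ambika, Role of time scales and topology on the dynamics of complex networks, arXiv:1810.00687.
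11. W. Kahan, Spectra of nearly Hermitian matrices, *Proc. Amer. Math. Soc.* **48**, 11 (1975).
12. I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space* (American Mathematical Society, 1970).
13. R. Mathias, The Hadamard operator norm of a circulant and applications, *SIAM J. Matrix Anal. Appl.* **14**, 1152 (1993).
14. Y. Domar, On the existence of a largest subharmonic minorant of a given function, *Ark. Mat.* **3**, 429 (1957).
15. I. Schur, *J. Reine Angew. Math.* **147**, 205 (1917).
16. T. Nishikawa and A. E. Motter, Synchronization is optimal in non-diagonalizable networks, arXiv:cond-mat/0605619.
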